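\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\gjms}{\mathbf P_n^{2s}}
\newcommand{\Q}{Q_n^{2s}}
\newcommand{\K}{\mathcal K}

\title[A contraction proof of the Liouville theorem for GJMS equations]
{A contraction proof of the Liouville theorem for fractional GJMS equations on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<s<n/2$ and let $\gjms$ be the fractional GJMS operator on $\Sn$. We give a short proof of the known theorem that every non-negative, smooth solution to
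\[
\gjms(v)=\gjms(1)\,(\ve v+v^\alpha)
\]
is constant if $\ve\ge0$, $0<\alpha\le(n+2s)/(n-2s)$, and the equation is not the conformally invariant one. We attach to each positive function a Lipschitz type constant and show, using one inversion, that the map $v\mapsto \gjms(1)(\gjms)^{-1}(\ve v+v^\alpha)$ reduces it by a factor less than one. For a solution, this constant must therefore vanish. The continuation argument of the methods of moving planes and spheres is not needed. The same estimate gives the sharp Sobolev inequality for $\gjms$ without any existence theory for optimizers.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$ be an integer, let $0<s<n/2$, and write
\[
p=\frac{n+2s}{n-2s}>1
\]
for the critical exponent. Given $\ve\ge0$ and $0<\alpha\le p$, we consider the equation
\begin{equation}\label{eq-main}
\gjms(v)=\Q(\ve v+v^\alpha)\quad\text{on }\Sn .
\end{equation}
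The fractional GJMS operator $\gjms$ multiplies the spherical harmonics of degree $l\ge0$ by
\[
\alpha_{2s,n}(l)=\frac{\Gamma(l+n/2+s)}{\Gamma(l+n/2-s)},
\]
and $\Q=\gjms(1)=\alpha_{2s,n}(0)>0$. For integer $s$ it is the operator of \cite{GJMS}; the values $s=1$ and $s=2$ give the conformal Laplacian and the Paneitz operator.

For $s=1$, the fact that positive solutions to \eqref{eq-main} are constant, apart from the case $(\ve,\alpha)=(0,p)$, goes back to Gidas and Spruck \cite{GS} and Bidaut-V\'eron and V\'eron \cite{BVV}; see also Brezis and Li \cite{BL}. Chen, Lu and Shen \cite{CLS} treated subcritical powers for integer $s$ by moving planes. L\^e, Ng\^o and Nguyen \cite{LNN}, motivated by the perturbation approach of Hang and Yang \cite{HY}, proved the result for all real $s\ge1$ by moving spheres. An earlier theorem of Abreu, Barbosa and Cruz Ramirez \cite[Theorem 1.3]{ABC}, obtained by moving planes, also covers the positive solutions to \eqref{eq-main}, for $0<s<n/2$.

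The proofs in \cite{ABC,CLS,LNN} have a common plan. The equation is transplanted to $\R^n$, and a plane or a sphere is shown to have a starting position. One then proves that it cannot stop early, which takes a strict comparison and an estimate on a small exceptional region. The outcome is radial symmetry, from which constancy is deduced. The aim of this paper is to replace these steps by a single non-strict inequality on $\Sn$.

Throughout, $|\xi-\eta|$ is the distance in $\R^{n+1}$ and $\mu$ is the surface measure of $\Sn$, normalized to have total mass one. For continuous $F$ we put
\begin{equation}\label{eq-K}
\K F(\xi)=\gamma\int_{\Sn}|\xi-\zeta|^{2s-n}F(\zeta)\,d\mu(\zeta),
\end{equation}
where $\gamma>0$ is fixed by $\K1=1$. Our starting point is the following standard representation.

\begin{theorem}\label{thm-IE}
Every non-negative, non-trivial, smooth solution $v$ to \eqref{eq-main} is positive and satisfies
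\begin{equation}\label{eq-IE}
v=\K(\ve v+v^\alpha)\quad\text{on }\Sn .
\end{equation}
\end{theorem}

The result for which we give a new proof is the main theorem of \cite{LNN}. The restriction $s\ge1$ made there plays no role in our argument.

\begin{theorem}\label{thm-Liouville}
Let $0<s<n/2$, and suppose that
\begin{enumerate}
\item $\ve>0$ and $0<\alpha\le p$, or
\item $\ve=0$ and $0<\alpha<p$.
\end{enumerate}
Then every non-negative, smooth solution $v$ to \eqref{eq-main} is constant.
\end{theorem}

A positive constant $c$ solves \eqref{eq-main} exactly when $c^{\alpha-1}=1-\ve$, so only the zero solution remains if $\ve\ge1$. In the excluded case $(\ve,\alpha)=(0,p)$ there are the non-constant solutions $(\sqrt{1-|b|^2}/(1-b\cdot\xi))^{(n-2s)/2}$ with $b\in\R^{n+1}$, $0<|b|<1$.

Here is the idea of the proof. For a positive function $h$ on $\Sn$ define
\begin{equation}\label{eq-bracket}
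[h]=\sup_{\xi\ne\eta}\frac1{|\xi-\eta|}\Big(\frac{h(\xi)}{h(\eta)}-\frac{h(\eta)}{h(\xi)}\Big).
\end{equation}
If $v$ solves \eqref{eq-IE}, then for some $\theta<1$ we show that
\begin{equation}\label{eq-chain}
\big[v^{\frac1{n-2s}}\big]\le\big[(\ve v+v^\alpha)^{\frac1{n+2s}}\big]\le\theta\,\big[v^{\frac1{n-2s}}\big],
\end{equation}
and this forces $v$ to be constant. The first inequality is a property of $\K$ alone, valid for every positive density (Lemma \ref{lem-key}). The second is the convexity of $\sinh$ on $[0,\infty)$ (Lemma \ref{lem-contraction}).

Several ingredients are borrowed.
\begin{itemize}
\item Folding a Riesz potential across a plane or a sphere, as in \eqref{eq-fold} below, is the basic identity of Chen, Li and Ou \cite{CLO} and of Li \cite{Li}. It also underlies \cite{LNN}. For moving spheres applied to equations on $\Sn$, see Jin, Li and Xu \cite{JLX}.
\item It is known that comparison with Kelvin transforms is tied to a Lipschitz bound on the logarithm of a function; see Li and Li \cite{LL}.
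\item Proving uniqueness by contracting a scale-invariant quantity is an idea of Birkhoff \cite{Bir}. His quantity, $\log(\max v/\min v)$, handles the sublinear case $\alpha<1$ at once.
\end{itemize}
What we have not found in the literature is the quantity \eqref{eq-bracket} and the estimate \eqref{eq-chain}. The number $1/[h]$ is the largest radius up to which $h$ satisfies all the Kelvin comparisons for spheres orthogonal to $\Sn$. Having a formula for this radius, we can see directly how it changes under the nonlinearity, and no sphere has to be moved.

As in \cite{CLS,LNN}, we end with an application to the sharp Sobolev inequality, which is due to Lieb \cite{Lieb} and Beckner \cite{Bec}. It is not used in the proof of Theorem \ref{thm-Liouville}.

\begin{theorem}\label{thm-Sobolev}
Let $0<s<n/2$ and $0<\alpha\le p$. Every real-valued $v\in H^s(\Sn)$ satisfies
\begin{equation}\label{eq-Sobolev}
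\int_{\Sn}v\,\gjms(v)\,d\mu\ge\Q\Big(\int_{\Sn}|v|^{\alpha+1}\,d\mu\Big)^{\frac2{\alpha+1}},
\end{equation}
with equality for constant functions.
\end{theorem}

The paper is arranged as follows. Sections \ref{sec-IE} and \ref{sec-Liouville} contain the whole proof of Theorem \ref{thm-Liouville}, apart from a classical eigenvalue formula that is rederived in Appendix \ref{apd-eigen}. Section \ref{sec-Sobolev} and Appendix \ref{apd-negative} are applications of the method.

\tableofcontents

\section{From the differential equation to an integral equation: proof of Theorem \ref{thm-IE}}
\label{sec-IE}

The kernel in \eqref{eq-K} is positive, symmetric, rotation invariant and integrable. Hence $\K$ maps continuous functions to continuous functions and is symmetric with respect to $\mu$. Its eigenvalues are classical (see \cite{Bec,FL} or Appendix \ref{apd-eigen}): for each spherical harmonic $Y$ of degree $l$,
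\begin{equation}\label{eq-eigen}
\K Y=\frac{\Q}{\alpha_{2s,n}(l)}\,Y .
\end{equation}
So, for smooth $v$, the continuous functions $\K(\gjms(v))$ and $\Q v$ have the same expansion in spherical harmonics, and they coincide. Applying $\K$ to \eqref{eq-main} now gives \eqref{eq-IE}. If $v$ is non-negative and non-trivial, then so is $\ve v+v^\alpha$, and \eqref{eq-IE} shows that $v>0$. \qed

\section{Classification of solutions via a contraction estimate: proof of Theorem \ref{thm-Liouville}}
\label{sec-Liouville}

Let $\phi(t)=t-1/t$, a strictly increasing function on $(0,\infty)$. Then \eqref{eq-bracket} reads
\begin{equation}\label{eq-sinh}
[h]=\sup_{\xi\ne\eta}\frac{\phi\big(h(\xi)/h(\eta)\big)}{|\xi-\eta|}
=\sup_{\xi\ne\eta}\frac{2\sinh|\log h(\xi)-\log h(\eta)|}{|\xi-\eta|}.
\end{equation}
Thus $[h]$ is finite if $h$ is positive and smooth, and $[h]=0$ only if $h$ is constant.

We first recall the elementary properties of inversions. Let $r>0$ and let $a\in\R^{n+1}$ satisfy $|a|^2=1+r^2$. For $\zeta\in\Sn$ put
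\[
\tau(\zeta)=\frac r{|\zeta-a|},\qquad \zeta^*=a+\tau(\zeta)^2(\zeta-a),
\]
so that $\zeta\mapsto\zeta^*$ is the inversion with center $a$ and radius $r$. The power of the point $a$ with respect to $\Sn$ is $|a|^2-1=r^2$. Therefore $\zeta^*$ is the second point at which the line through $a$ and $\zeta$ meets $\Sn$; see Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\draw (0,0) circle (1);
\draw[line width=1.6pt] (-60:1) arc (-60:60:1);
\draw (2,0)--(-0.387,0.922);
\draw[dashed] (2,0)--(-0.730,-0.683);
\fill (2,0) circle (0.03) node[right] {$a$};
\fill (25:1) circle (0.035) node[above right] {$\xi$};
\fill (-0.387,0.922) circle (0.03) node[above left] {$\eta=\xi^*$};
\fill (-15:1) circle (0.035) node[below right] {$\zeta$};
\fill (-0.730,-0.683) circle (0.03) node[below left] {$\zeta^*$};
\node at (0.8,0.08) {$\Sigma$};
\node at (-1.25,0.1) {$\Sn$};
\end{tikzpicture}
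\caption{The inversion that exchanges $\xi$ and $\eta$.}\label{fig}
\end{figure}

The inversion is an involution of $\Sn$. It exchanges the cap $\Sigma=\{\tau>1\}$ with the cap $\{\tau<1\}$, and these two caps cover $\Sn$ up to a null set. As for any inversion,
\begin{equation}\label{eq-inv}
\tau(\zeta^*)=\frac1{\tau(\zeta)},\qquad
|\xi^*-\zeta^*|=\tau(\xi)\tau(\zeta)|\xi-\zeta|,\qquad
d\mu(\zeta^*)=\tau(\zeta)^{2n}d\mu(\zeta),
\end{equation}
and expanding the squares around $a$ gives
\begin{equation}\label{eq-closer}
\frac{|\xi^*-\zeta|^2}{\tau(\xi)^2}-|\xi-\zeta|^2
=\frac{(r^2-|\xi-a|^2)(r^2-|\zeta-a|^2)}{r^2}>0\quad\text{for }\xi,\zeta\in\Sigma .
\end{equation}
Finally, $|\zeta^*-a|=r\tau(\zeta)$ and $|\zeta-a|=r/\tau(\zeta)$, so
\begin{equation}\label{eq-chord}
|\zeta-\zeta^*|=r\,\phi(\tau(\zeta))\quad\text{for }\zeta\in\Sigma .
\end{equation}
This last identity is the reason for the definition of $[h]$.

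\begin{lemma}\label{lem-key}
If $g$ and $h$ are positive continuous functions on $\Sn$ with $g^{n-2s}=\K(h^{n+2s})$, then $[g]\le[h]$.
\end{lemma}

\begin{proof}
We may assume that $[h]<\infty$. Fix $r>0$ with $[h]\le1/r$ and two distinct points $\xi,\eta\in\Sn$. It is enough to show that
\begin{equation}\label{eq-goal}
\phi\big(g(\xi)/g(\eta)\big)\le|\xi-\eta|/r .
\end{equation}
Extend the chord from $\eta$ to $\xi$ beyond $\xi$, up to the point $a$ with $|a|^2=1+r^2$. For the inversion with center $a$ and radius $r$ we have $\xi\in\Sigma$ and $\xi^*=\eta$.

For $\zeta\in\Sigma$, the bound $[h]\le1/r$ and \eqref{eq-chord} give $\phi(h(\zeta)/h(\zeta^*))\le\phi(\tau(\zeta))$, that is, $h(\zeta)\le\tau(\zeta)h(\zeta^*)$. Hence
\[
F(\zeta):=h(\zeta)^{n+2s}\le\big(\tau(\zeta)h(\zeta^*)\big)^{n+2s}=:F^*(\zeta)\quad\text{on }\Sigma .
\]
Next put
\[
A(\zeta)=|\xi-\zeta|^{2s-n},\qquad B(\zeta)=\Big(\frac{|\xi^*-\zeta|}{\tau(\xi)}\Big)^{2s-n}.
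\]
By \eqref{eq-closer} we have $A\ge B$ on $\Sigma$. By \eqref{eq-inv} we have $A(\zeta^*)=\tau(\zeta)^{2s-n}B(\zeta)$ and $B(\zeta^*)=\tau(\zeta)^{2s-n}A(\zeta)$. So the substitution $\zeta\mapsto\zeta^*$ in the integrals over $\Sn\setminus\Sigma$ yields
\begin{align*}
g(\xi)^{n-2s}&=\gamma\int_{\Sn}AF\,d\mu=\gamma\int_\Sigma(AF+BF^*)\,d\mu,\\
\big(\tau(\xi)g(\eta)\big)^{n-2s}&=\gamma\int_{\Sn}BF\,d\mu=\gamma\int_\Sigma(BF+AF^*)\,d\mu .
\end{align*}
Subtracting, we obtain
\begin{equation}\label{eq-fold}
\big(\tau(\xi)g(\eta)\big)^{n-2s}-g(\xi)^{n-2s}=\gamma\int_\Sigma(A-B)(F^*-F)\,d\mu\ge0 .
\end{equation}
Thus $g(\xi)/g(\eta)\le\tau(\xi)$. Applying $\phi$ and using \eqref{eq-chord} at $\zeta=\xi$ gives \eqref{eq-goal}.
\end{proof}

We now bring in the nonlinearity.

\begin{lemma}\label{lem-contraction}
Let $v$ be positive and continuous on $\Sn$, let $f\in C^1(0,\infty)$ be positive, and let $0<\theta\le1$. If $|tf'(t)|\le\theta p f(t)$ for all $t$ in the interval $v(\Sn)$, then
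\[
\big[(\K f(v))^{\frac1{n-2s}}\big]\le\big[f(v)^{\frac1{n+2s}}\big]\le\theta\,\big[v^{\frac1{n-2s}}\big].
\]
\end{lemma}

\begin{proof}
The first inequality is Lemma \ref{lem-key}. By hypothesis, $\log f$ is $\theta p$-Lipschitz as a function of $\log t$ for $t\in v(\Sn)$. Hence
\[
\frac{|\log f(v(\xi))-\log f(v(\eta))|}{n+2s}\le\theta\,\frac{|\log v(\xi)-\log v(\eta)|}{n-2s}.
\]
The second inequality follows from \eqref{eq-sinh}, because $\sinh(\theta x)\le\theta\sinh x$ for $x\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Liouville}]
Suppose that $v\not\equiv0$ and let $f(t)=\ve t+t^\alpha$. By Theorem \ref{thm-IE}, $v$ is positive and $v=\K f(v)$. For $t>0$ we have $f'(t)>0$ and, under either (1) or (2),
\[
pf(t)-tf'(t)=(p-1)\ve t+(p-\alpha)t^\alpha>0 .
\]
So the maximum $\theta$ of $tf'(t)/(pf(t))$ over the compact interval $v(\Sn)$ lies in $(0,1)$. Lemma \ref{lem-contraction} gives
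\[
\big[v^{\frac1{n-2s}}\big]\le\theta\,\big[v^{\frac1{n-2s}}\big].
\]
The left hand side is finite since $v$ is smooth and positive. It is therefore zero, and $v$ is constant.
\end{proof}

\begin{remark}
The same proof shows that positive smooth solutions to $\gjms(v)=\Q f(v)$ are constant whenever $f\in C^1(0,\infty)$ satisfies $|tf'(t)|<pf(t)$ for all $t>0$. In particular, $f$ need not be monotone.
\end{remark}

\section{Application to the sharp Sobolev inequality: proof of Theorem \ref{thm-Sobolev}}
\label{sec-Sobolev}

Lemma \ref{lem-contraction} applies to functions that solve no equation, so it can be iterated. The iteration below, together with its monotonicity, is Boyd's power method \cite{Boyd}. See \cite{GHT} for its combination with Birkhoff's contraction, and \cite{Lu} for its convergence in the critical Hardy--Littlewood--Sobolev problem on $\R^n$. Carlen and Loss \cite{CL} obtained the sharp constant from a different iteration.

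In this section $\|\cdot\|$ is the norm of $L^{\alpha+1}(\Sn,\mu)$.

\begin{lemma}\label{lem-HLS}
If $0<\alpha<p$, then $\|\K(w^\alpha)\|\le\|w\|^\alpha$ for every non-negative continuous function $w$.
\end{lemma}

\begin{proof}
By uniform approximation we may take $w$ positive and smooth. Define $w_0=w$, $w_{k+1}=\K(w_k^\alpha)$, and $R_k=\|w_{k+1}\|/\|w_k\|^\alpha$. The symmetry of $\K$ and H\"older's inequality give
\[
\|w_{k+1}\|^{\alpha+1}=\int_{\Sn}w_{k+1}^\alpha\,\K(w_k^\alpha)\,d\mu=\int_{\Sn}w_{k+2}\,w_k^\alpha\,d\mu\le\|w_{k+2}\|\,\|w_k\|^\alpha,
\]
which says that $R_k\le R_{k+1}$. Since $\K1=1$ and $\mu(\Sn)=1$, it follows that
\[
R_0\le R_k\le\big(\max w_k/\min w_k\big)^\alpha .
\]
By Lemma \ref{lem-contraction},
\[
\big[w_k^{\frac1{n-2s}}\big]\le(\alpha/p)^k\big[w^{\frac1{n-2s}}\big]\to0 .
\]
As $|\xi-\eta|\le2$ on $\Sn$, this implies $\max w_k/\min w_k\to1$. Hence $R_0\le1$.
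\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Sobolev}]
First let $v$ be smooth and $\alpha<p$, and put $F=|v|^\alpha\operatorname{sgn}v$. H\"older's inequality and Lemma \ref{lem-HLS} give
\[
\int_{\Sn}F\,\K F\,d\mu\le\int_{\Sn}|v|^\alpha\,\K(|v|^\alpha)\,d\mu\le\|v\|^{2\alpha}.
\]
Expanding in spherical harmonics and using \eqref{eq-eigen} and the Cauchy--Schwarz inequality, we find
\[
\Q\|v\|^{2\alpha+2}=\Q\Big(\int_{\Sn}vF\,d\mu\Big)^2
\le\int_{\Sn}v\,\gjms(v)\,d\mu\int_{\Sn}F\,\K F\,d\mu .
\]
These two estimates give \eqref{eq-Sobolev}. Letting $\alpha\nearrow p$ covers the critical case. The inequality extends to $H^s(\Sn)$ by the density of smooth functions and Fatou's lemma. Equality for constants is immediate.
\end{proof}

\appendix

\section{The eigenvalues of $\K$}
\label{apd-eigen}

We derive \eqref{eq-eigen} from two textbook formulas; see \cite[Chapter 2]{AH}. Let $Y$ be a spherical harmonic of degree $l$, and let $k(t)(1-t^2)^{n/2-1}$ be integrable on $(-1,1)$. The Funk--Hecke formula, with the Gegenbauer polynomial written by Rodrigues' formula, states that
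\[
\int_{\Sn}k(\xi\cdot\zeta)Y(\zeta)\,d\mu(\zeta)=c_n\kappa_lY(\xi),
\]
where $c_n>0$ depends only on $n$ and
\[
\kappa_l=\frac{(-1)^l}{2^l\,\Gamma(l+n/2)}\int_{-1}^1k(t)\,\frac{d^l}{dt^l}(1-t^2)^{l+n/2-1}\,dt .
\]
Since $|\xi-\zeta|^2=2(1-\xi\cdot\zeta)$, we take $k(t)=(1-t)^{s-n/2}$ and integrate by parts $l$ times. The boundary terms are $O((1-t)^s)$ near $t=1$ and $O((1+t)^{n/2})$ near $t=-1$, so they vanish. What remains is a beta integral:
\begin{align*}
\kappa_l&=\frac{\Gamma(l+n/2-s)}{2^l\,\Gamma(l+n/2)\,\Gamma(n/2-s)}\int_{-1}^1(1-t)^{s-1}(1+t)^{l+n/2-1}\,dt\\
&=\frac{2^{s+n/2-1}\,\Gamma(s)}{\Gamma(n/2-s)}\cdot\frac1{\alpha_{2s,n}(l)} .
\end{align*}
Because $\K1=1$, we conclude that $\K Y=(\kappa_l/\kappa_0)Y$, which is \eqref{eq-eigen}.

\section{The case $n<2s$}
\label{apd-negative}

The problem of Hang and Yang \cite{HY} concerns the analogue of \eqref{eq-main} with $n<2s$ and a negative power. For odd $n$, integer $s$ and small $\ve$, the Liouville theorem is due to Zhang \cite{Zhang} when $(n,s)=(3,2)$, and to Hyder and Ng\^o \cite{HN} in higher order. The argument above applies without a smallness assumption.

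\begin{proposition}
Let $s>n/2$ be such that $s-n/2$ is not an integer. Let $\ve\ge0$ and $0<\alpha\le|p|=(2s+n)/(2s-n)$, with $(\ve,\alpha)\ne(0,|p|)$. Then every positive, smooth solution to $\gjms(v)=\Q(\ve v+v^{-\alpha})$ on $\Sn$ is constant.
\end{proposition}

\begin{proof}
All the numbers $\alpha_{2s,n}(l)$ are finite and non-zero, and the computation in Appendix \ref{apd-eigen} is unchanged. As in Section \ref{sec-IE}, we get $v=\K f(v)$ with $f(t)=\ve t+t^{-\alpha}$.

In the proof of Lemma \ref{lem-key} we now have $A\le B$ on $\Sigma$, so the inequality in \eqref{eq-fold} is reversed. Since $t\mapsto t^{n-2s}$ is now decreasing, we again obtain $g(\xi)/g(\eta)\le\tau(\xi)$. Thus Lemma \ref{lem-key} still holds, and so does Lemma \ref{lem-contraction} with $|p|$ in place of $p$. As $|p|>1$,
\[
|tf'(t)|\le\ve t+\alpha t^{-\alpha}<|p|f(t)\quad\text{for }t>0,
\]
and we conclude as in the proof of Theorem \ref{thm-Liouville}.
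\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} E. Abreu, E. Barbosa, and J. Cruz Ramirez, \emph{Uniqueness for the Brezis--Nirenberg type problems on spheres and hemispheres}, arXiv:1906.09851.

\bibitem{AH} K. Atkinson and W. Han, \emph{Spherical harmonics and approximations on the unit sphere: an introduction}, Lecture Notes in Math. 2044, Springer, 2012.

\bibitem{Bec} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. (2) \textbf{138} (1993), 213--242.

\bibitem{BVV} M.-F. Bidaut-V\'eron and L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. \textbf{106} (1991), 489--539.

\bibitem{Bir} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. \textbf{85} (1957), 219--227.

\bibitem{Boyd} D.W. Boyd, \emph{The power method for $\ell^p$ norms}, Linear Algebra Appl. \textbf{9} (1974), 95--101.

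\bibitem{BL} H. Brezis and Y.Y. Li, \emph{Some nonlinear elliptic equations have only constant solutions}, J. Partial Differential Equations \textbf{19} (2006), 208--217.

\bibitem{CL} E.A. Carlen and M. Loss, \emph{Extremals of functionals with competing symmetries}, J. Funct. Anal. \textbf{88} (1990), 437--456.

\bibitem{CLS} L. Chen, G. Lu, and Y. Shen, \emph{Sharp subcritical Sobolev inequalities and uniqueness of nonnegative solutions to high-order Lane--Emden equations on $\Sn$}, arXiv:2107.04884.

\bibitem{CLO} W. Chen, C. Li, and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 330--343.

\bibitem{FL} R.L. Frank and E.H. Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality}, Oper. Theory Adv. Appl. \textbf{219} (2012), 55--67.

\bibitem{GHT} A. Gautier, M. Hein, and F. Tudisco, \emph{The global convergence of the nonlinear power method for mixed-subordinate matrix norms}, J. Sci. Comput. \textbf{88} (2021).

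\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{34} (1981), 525--598.

\bibitem{GJMS} C.R. Graham, R. Jenne, L.J. Mason, and G.A.J. Sparling, \emph{Conformally invariant powers of the Laplacian. I. Existence}, J. London Math. Soc. (2) \textbf{46} (1992), 557--565.

\bibitem{HY} F. Hang and P.C. Yang, \emph{A perturbation approach for Paneitz energy on standard three sphere}, Int. Math. Res. Not. IMRN (2020); arXiv:1802.09692.

\bibitem{HN} A. Hyder and Q.A. Ng\^o, \emph{On the Hang--Yang conjecture for GJMS equations on $\Sn$}, arXiv:2307.05401.

\bibitem{JLX} Q. Jin, Y.Y. Li, and H. Xu, \emph{Symmetry and asymmetry: the method of moving spheres}, Adv. Differential Equations \textbf{13} (2008), 601--640.

\bibitem{LNN} Q.N.T. L\^e, Q.A. Ng\^o, and T.-T. Nguyen, \emph{A Liouville type result for fractional GJMS equations on higher dimensional spheres}, arXiv:2305.07249.

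\bibitem{LL} A. Li and Y.Y. Li, \emph{On some conformally invariant fully nonlinear equations. II. Liouville, Harnack and Yamabe}, Acta Math. \textbf{195} (2005), 117--154.

\bibitem{Li} Y.Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. \textbf{6} (2004), 153--180.

\bibitem{Lieb} E.H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{Lu} H. Lu, \emph{Uniqueness of extremizers and convergence of the Euler--Lagrange iteration for the critical Hardy--Littlewood--Sobolev inequality}, arXiv:2611.08222.

\bibitem{Zhang} S. Zhang, \emph{A Liouville type theorem of the linearly perturbed Paneitz equation on $S^3$}, arXiv:2104.03060.

\end{thebibliography}

\end{document}
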